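\documentclass[leqno,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A short proof of the decay of dispersive electromagnetic waves in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Nicaise and Pignotti on the exponential and polynomial stability of Maxwell's equations with passive memory kernels. The energy identity and the triangle inequality give an exponential decay rate on each eigenspace of the free Maxwell operator. Strong, exponential and polynomial stability then follow by orthogonality. No spectral or resolvent criterion for stability is used, and the high-frequency assumption is slightly weakened.
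\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with Lipschitz boundary $\Gamma$ and outward normal $\bn$. We are concerned with the long time behavior of the divergence-free solutions of
\begin{equation}\label{Max}
\left\{\begin{array}{ll}
D_t-\curl H=0,\quad B_t+\curl E=0&\text{in }\Omega\times(0,\infty),\\[1mm]
E\times\bn=0,\quad H\cdot\bn=0&\text{on }\Gamma\times(0,\infty),\\[1mm]
E(0)=E_0,\quad H(0)=H_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where the flux densities depend on the past of the fields through
\begin{equation}\label{law}
\begin{aligned}
D(t)&=\varepsilon E(t)+\int_0^t\nu_E(t-s)E(s)\,ds,\\
B(t)&=\mu H(t)+\int_0^t\nu_H(t-s)H(s)\,ds.
\end{aligned}
\end{equation}
Our standing assumptions are those of Nicaise and Pignotti \cite{NP}: $\varepsilon$ and $\mu$ are positive constants, and each kernel $\nu\in\{\nu_E,\nu_H\}$ belongs to $C^2([0,\infty);\R)$ and satisfies, for some $C,\delta>0$,
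\begin{equation}\label{kernel}
\lim_{t\to\infty}\nu'(t)=0,\qquad |\nu''(t)|\le w(t):=Ce^{-\delta t},\quad\forall t\ge0.
\end{equation}
In particular $\nu'(t)=-\int_t^\infty\nu''(s)\,ds$ and $|\nu'(t)|\le w(t)/\delta$. With $\mathcal L$ the Laplace transform, the electric loss at the frequency $\omega\in\R$ is
\[
r_E(\omega)=\Re\big(i\omega\mathcal L\nu_E(i\omega)\big):=\nu_E(0)+\int_0^\infty\nu_E'(t)\cos(\omega t)\,dt.
\]
We define $r_H$ in the same way and put $R=r_E+r_H$.

Suppose that $\Omega$ is simply connected, that $\Gamma$ is connected, that $r_E,r_H\ge0$, and that $R(\omega)>0$ for $\omega\ne0$. The main theorem of \cite{NP} (Corollaries 5.5 and 5.6 there) turns a lower bound of order $|\omega|^{-m}$ for the losses at high frequency into a decay rate for the semigroup associated with \eqref{Max}--\eqref{law}. The decay is exponential if $m=0$, and of order $t^{-1/m}$ for data in the domain of the generator if $m>0$. The proof in \cite{NP} excludes spectrum on the imaginary axis by the Fredholm alternative, bounds the resolvent by a contradiction argument, and then invokes the theorems of Pr\"uss and Huang \cite{Pruss,Huang} and of Borichev and Tomilov \cite{BT}.

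More direct proofs are known for particular media. Cassier, Joly and Rosas Mart\'inez treat generalized Lorentz materials, whose memory reduces to finitely many differential equations. They work at a fixed spatial frequency, using Lyapunov functions in \cite{CJR1} and the dispersion relation in \cite{CJR2}. Waurick \cite{Waurick} gives an elementary resolvent proof of exponential stability when the damping is uniformly positive.

Here we prove the whole theorem without using the resolvent of the generator. The energy identity by which \cite{NP} proves boundedness contains a nonnegative term, which is discarded there. We keep this term. On an eigenspace of the free Maxwell operator it controls, near resonance, the smaller of the two fields, and Maxwell's equations then control the larger one (Lemma \ref{pointwise}). This bounds the time integral of the energy of each mode and hence gives its decay rate. Summing over the modes finishes the proof. Apart from classical facts on the free Maxwell operator, only Plancherel's theorem and basic semigroup theory are needed.

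Several ingredients are borrowed. The history formulation, which goes back to Dafermos \cite{Dafermos}, is that of \cite{NP}. The proof of boundedness is a condensed form of \cite[Lemma 3.1]{NP}, itself adapted from Nguyen and Vinoles \cite{NV}. Drawing asymptotic information from the positive memory term is a classical method for Volterra equations, see \cite{Staffans,CS}. The passage from square integrability to exponential decay is due to Datko \cite{Datko}. Frequency-dependent exponential rates are summed to a polynomial one in \cite{CJR1,CJR2}. Our contribution is the short derivation of such rates for all the kernels considered in \cite{NP}.

Section 2 sets up the semigroup and Section 3 contains the energy estimates. The decay of each mode is proved in Section 4 and the main theorem in Section 5. Section 6 gives examples.

We write $a\lesssim b$ if $a\le C'b$ with a constant $C'$ that depends only on $\Omega$, $\varepsilon$, $\mu$, the kernels and the constants in our assumptions. Thus $C'$ never depends on times, frequencies, modes or initial data. The operator norm of a matrix is denoted by $|\cdot|$.

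\section{Well-posedness}

Consider the complex Hilbert space
\[
X=\{(E,H)\in L^2(\Omega)^3\times L^2(\Omega)^3:\ \ddiv E=\ddiv H=0,\ H\cdot\bn=0\text{ on }\Gamma\},
\]
with norm $\|(E,H)\|^2=\int_\Omega(\varepsilon|E|^2+\mu|H|^2)\,dx$ and inner product $\langle\cdot,\cdot\rangle$. For $v=(E,H)\in X$ we write $v_E=(E,0)$ and $v_H=(0,H)$. The free Maxwell operator is
\begin{gather*}
\cM(E,H)=(\varepsilon^{-1}\curl H,\,-\mu^{-1}\curl E),\\
D(\cM)=\{(E,H)\in X:\ \curl E,\curl H\in L^2(\Omega)^3,\ E\times\bn=0\text{ on }\Gamma\}.
\end{gather*}
We use three classical facts about it.
\begin{itemize}
\item[(i)] $\cM$ is skew-adjoint. Indeed, the same expression is skew-adjoint with domain $H_0(\curl,\Omega)\times H(\curl,\Omega)$, and $X$ is the orthogonal complement of the subspace $\nabla H^1_0(\Omega)\times\nabla H^1(\Omega)$ of its kernel.
\item[(ii)] $D(\cM)$ is compactly embedded in $X$ \cite[Theorem 2.8]{ABDG}.
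\item[(iii)] $\cM$ is injective if $\Omega$ is simply connected and $\Gamma$ is connected \cite[Propositions 3.14 and 3.18]{ABDG}.
\end{itemize}

With $u=(E,H)$ and $N(t)=\diag(\nu_E(t)/\varepsilon,\,\nu_H(t)/\mu)$, problem \eqref{Max}--\eqref{law} is the case $f=0$ of
\begin{equation}\label{volterra}
u'(t)+N(0)u(t)+\int_0^tN'(t-s)u(s)\,ds=\cM u(t)+f(t),\qquad u(0)=u_0.
\end{equation}
Let $W=L^2((0,\infty),w(s)\,ds;X)$ be the space of histories, in which we identify an element of $X$ with a constant function. By \eqref{kernel}, the operator $\cK\eta=\int_0^\infty N''(s)\eta(s)\,ds$ is bounded from $W$ to $X$. On $\cH=X\times W$ define
\begin{gather*}
\cA(u,\eta)=\big(\cM u-N(0)u+\cK\eta,\ -\partial_s\eta+u\big),\\
D(\cA)=D(\cM)\times\{\eta\in W:\ \partial_s\eta\in W,\ \eta(0)=0\},
\end{gather*}
and set $\|U\|_{D(\cA)}^2=\|U\|_\cH^2+\|\cA U\|_\cH^2$. These are the space and the operator of \cite{NP}, up to an equivalent norm on $W$.

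\begin{thm}\label{wp}
The operator $\cA$ is the generator of a $C_0$-semigroup $(T(t))_{t\ge0}$ on $\cH$. Let $U_0=(u_0,\eta_0)\in D(\cA)$ and $(u(t),\eta^t)=T(t)U_0$. Then $u$ belongs to $C^1([0,\infty);X)\cap C([0,\infty);D(\cM))$ and solves \eqref{volterra} with a continuous $f$, and
\begin{align}
\|f(t)\|&\lesssim e^{-\delta t/2}\|\eta_0\|_W,\label{f}\\
\|\eta^t\|_W&\lesssim e^{-\delta t/2}\|\eta_0\|_W+\int_0^te^{-\delta(t-s)/2}\|u(s)\|\,ds.\label{eta}
\end{align}
\end{thm}

\begin{proof}
With the above domain, $-\partial_s$ generates the right shift $S(t)$ on $W$, and $\|S(t)\eta\|_W=e^{-\delta t/2}\|\eta\|_W$. So $\cA$ is the sum of the generator $\diag(\cM,-\partial_s)$ and a bounded operator, and such a sum is a generator \cite[Theorem III.1.3]{EN}. This also gives the regularity of $u$. Duhamel's formula for the second component reads
\[
\eta^t=S(t)\eta_0+\int_0^tS(t-s)u(s)\,ds,
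\]
which proves \eqref{eta}. For $x\in X$ we have $\cK S(t)x=\int_t^\infty N''(s)x\,ds=-N'(t)x$. Hence the equation $u'=\cM u-N(0)u+\cK\eta^t$ is \eqref{volterra} with $f(t)=\cK S(t)\eta_0$, and \eqref{f} follows.
\end{proof}

In particular, the solution of \eqref{Max}--\eqref{law} is the first component of $T(t)(u_0,0)$, where $u_0=(E_0,H_0)$.

\section{Boundedness and dissipation}

From now on the material is assumed to be passive:
\begin{equation}\label{P}
r_E(\omega)\ge0,\quad r_H(\omega)\ge0,\qquad\forall\omega\in\R.
\end{equation}
The symbol of the memory term in \eqref{volterra} is the diagonal matrix
\[
Z(\omega)=N(0)+\int_0^\infty e^{-i\omega t}N'(t)\,dt.
\]
It is continuous and bounded, and we fix $\kappa\ge1$ such that $|Z(\omega)|\le\kappa$ on $\R$. By \eqref{P},
\begin{equation}\label{ReZ}
\Re\langle Z(\omega)v,v\rangle=\frac{r_E(\omega)}{\varepsilon}\|v_E\|^2+\frac{r_H(\omega)}{\mu}\|v_H\|^2\ge0,\qquad\forall v\in X.
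\end{equation}

\begin{lem}\label{energy}
If \eqref{P} holds, then $\sup_{t\ge0}\|T(t)\|<\infty$. Moreover, for $U_0$ and $u$ as in Theorem \ref{wp} and for every $\tau>0$, the function $v(\omega)=\int_0^\tau e^{-i\omega t}u(t)\,dt$ satisfies
\begin{align}
\int_\R\Re\langle Z(\omega)v(\omega),v(\omega)\rangle\,d\omega&\lesssim\|U_0\|_\cH^2,\label{diss}\\
\sup_{\omega\in\R}\|(i\omega+Z(\omega)-\cM)v(\omega)\|&\lesssim\|U_0\|_\cH.\label{source}
\end{align}
\end{lem}

\begin{proof}
Let $u_\tau$ be equal to $u$ on $(0,\tau)$ and to zero on the rest of $\R$, and put
\[
j(t)=N(0)u_\tau(t)+\int_{-\infty}^tN'(t-s)u_\tau(s)\,ds.
\]
The functions $u_\tau$ and $j$ lie in $L^1\cap L^2(\R;X)$, vanish for $t<0$, and have the Fourier transforms $v$ and $Zv$. By \eqref{volterra},
\begin{equation}\label{short}
u'+j=\cM u+f\quad\text{on }(0,\tau).
\end{equation}
Take the real part of the inner product with $u$ and integrate. Since $\cM$ is skew-adjoint, Plancherel's theorem gives
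\begin{equation}\label{identity}
\|u(\tau)\|^2+\frac1\pi\int_\R\Re\langle Zv,v\rangle\,d\omega=\|u_0\|^2+2\Re\int_0^\tau\langle f,u\rangle\,dt.
\end{equation}
Let $u^*=\max_{[0,\tau]}\|u\|$. Using \eqref{ReZ}, and \eqref{identity} with $\tau$ replaced by a time at which this maximum is attained, we get $(u^*)^2\le\|u_0\|^2+2u^*\int_0^\infty\|f\|\,dt$. By \eqref{f}, it follows that $u^*\lesssim\|U_0\|_\cH$. Now \eqref{identity} gives \eqref{diss}, while \eqref{eta} and the density of $D(\cA)$ show that the semigroup is bounded.

Next, multiply \eqref{short} by $e^{-i\omega t}$ and integrate over $(0,\tau)$:
\[
(i\omega+Z-\cM)v=u_0-e^{-i\omega\tau}u(\tau)+\int_0^\tau e^{-i\omega t}f(t)\,dt+\int_\tau^\infty e^{-i\omega t}j(t)\,dt.
\]
For $t>\tau$ we have $\|j(t)\|\le u^*\int_0^\tau|N'(t-s)|\,ds\lesssim u^*e^{-\delta(t-\tau)}$. So each of the four terms on the right has norm $\lesssim\|U_0\|_\cH$, which proves \eqref{source}.
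\end{proof}

\section{Modal decay and strong stability}

In this section we assume, in addition to \eqref{P}, that
\begin{gather}
\Omega\text{ is simply connected and }\Gamma\text{ is connected},\label{top}\\
R(\omega)>0,\qquad\forall\omega\in\R\setminus\{0\}.\label{P+}
\end{gather}
By (i)--(iii), $X$ is the orthogonal sum of the eigenspaces $X_k=\ker(\cM^2+k^2)$, where $k$ runs through a set $\Lambda\subset(0,\infty)$ with finitely many points in each bounded interval. In particular $k\gtrsim1$ on $\Lambda$. Note that
\[
\|\cM v\|=k\|v\|,\qquad\forall v\in X_k.
\]
Since $\cM^2$ acts separately on $E$ and $H$, the space $X_k$ contains $v_E$ and $v_H$ whenever it contains $v$. Thus every $X_k$ is invariant under $\cM$ and under diagonal matrices. Consequently $\cA$, and hence $T(t)$, commutes with the projections of the orthogonal decomposition
\[
\cH=\bigoplus_{k\in\Lambda}\cH_k,\qquad\cH_k=X_k\times L^2((0,\infty),w(s)\,ds;X_k).
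\]

The decay rate on $\cH_k$ will be given by the least loss near resonance, namely
\[
\rho_k=\min_{I_k}R,\qquad I_k=\Big\{\omega\in\R:\ \big||\omega|-k\big|\le2\kappa,\ \ |i\omega+Z(\omega)|\ge k/2\Big\}.
\]
The set $I_k$ is compact and contains $k+\kappa$. It contains no zero of $R$. Indeed, if $R(\omega)=0$, then $\omega=0$ and $r_E(0)=r_H(0)=0$, so the real matrix $Z(0)$ vanishes and $0\notin I_k$. Since $R$ is continuous and bounded, we conclude that $0<\rho_k\lesssim1$.

\begin{lem}\label{pointwise}
Let $k\in\Lambda$, $\omega\in\R$, $v\in X_k$ and $g=(i\omega+Z(\omega)-\cM)v$. Then
\begin{equation}\label{key}
\|v\|^2\lesssim\frac{\Re\langle Z(\omega)v,v\rangle}{\rho_k}+\frac{\|g\|^2}{1+(|\omega|-k)^2}.
\end{equation}
\end{lem}

\begin{proof}
Put $d=\big||\omega|-k\big|$. If $d>2\kappa$, the triangle inequality gives $\|g\|\ge(d-\kappa)\|v\|\ge d\|v\|/2$, and \eqref{key} follows.

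Let $d\le2\kappa$, so that $1+d^2\lesssim1$. Denote by $a$ the smaller and by $b$ the larger of the numbers $\|v_E\|$ and $\|v_H\|$. Since $\cM$ exchanges the two components,
\[
\cM v_H=(i\omega+Z(\omega))v_E-g_E,\qquad\cM v_E=(i\omega+Z(\omega))v_H-g_H.
\]
The equation with the larger component on the left yields
\[
kb\le|i\omega+Z(\omega)|\,a+\|g\|.
\]
If $\omega\notin I_k$, the coefficient of $a$ is less than $k/2$, so $b\le2\|g\|/k\lesssim\|g\|$. If $\omega\in I_k$, this coefficient is at most $k+3\kappa\lesssim k$, so $b\lesssim a+\|g\|$, while \eqref{ReZ} gives
\[
\rho_ka^2\le R(\omega)a^2\lesssim\Re\langle Z(\omega)v,v\rangle.
\]
In both cases \eqref{key} follows from $\|v\|^2\le2b^2$.
\end{proof}

\begin{thm}\label{mode}
Assume \eqref{P}, \eqref{top} and \eqref{P+}. There is $c>0$ such that
\begin{equation}\label{modedecay}
\|T(t)U_0\|_\cH\lesssim e^{-c\rho_kt}\|U_0\|_\cH,\qquad\forall k\in\Lambda,\ U_0\in\cH_k,\ t\ge0.
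\end{equation}
\end{thm}

\begin{proof}
Let $U_0\in D(\cA)\cap\cH_k$. The function $v$ of Lemma \ref{energy} takes its values in $X_k$. Apply \eqref{key} to $v(\omega)$ and integrate in $\omega$, using \eqref{diss}, \eqref{source} and $\int_\R(1+(|\omega|-k)^2)^{-1}d\omega\le2\pi$. Since $\rho_k\lesssim1$, we obtain
\[
2\pi\int_0^\tau\|u(t)\|^2\,dt=\int_\R\|v(\omega)\|^2\,d\omega\lesssim\rho_k^{-1}\|U_0\|_\cH^2,\qquad\forall\tau>0.
\]
By \eqref{eta} and Young's convolution inequality, $\int_0^\tau\|\eta^t\|_W^2\,dt$ obeys the same bound. The semigroup being bounded, $\|T(\tau)U_0\|_\cH\lesssim\|T(t)U_0\|_\cH$ for $t\le\tau$. Therefore
\[
\tau\|T(\tau)U_0\|_\cH^2\lesssim\int_0^\tau\|T(t)U_0\|_\cH^2\,dt\lesssim\rho_k^{-1}\|U_0\|_\cH^2,
\]
and by density this holds for all $U_0\in\cH_k$. Take $\tau=1/(c\rho_k)$ with $c>0$ small enough, independently of $k$. Then $T(\tau)$ has norm at most $1/e$ on $\cH_k$. Writing $t=n\tau+s$ with an integer $n\ge0$ and $0\le s<\tau$ gives \eqref{modedecay}.
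\end{proof}

Summing the squares of \eqref{modedecay} over $k$ and using dominated convergence, we recover \cite[Lemma 4.5]{NP}.

\begin{cor}
Under the hypotheses of Theorem \ref{mode}, $\|T(t)U_0\|_\cH\to0$ as $t\to\infty$ for every $U_0\in\cH$.
\end{cor}

\section{Exponential and polynomial stability}

To obtain a rate, we finally suppose that for some $m\ge0$ and $\sigma,\omega_0>0$,
\begin{equation}\label{P++}
R(\omega)\ge\sigma|\omega|^{-m}\qquad\text{whenever }|\omega|\ge\omega_0.
\end{equation}
The hypothesis made in \cite{NP} amounts to $r_E(\omega)\ge\sigma_E|\omega|^{-m}$ and $r_H(\omega)\ge\sigma_H|\omega|^{-m}$ for large $|\omega|$, where $\sigma_E,\sigma_H\ge0$ and $\sigma_E+\sigma_H>0$. It implies \eqref{P++}, so the next result contains \cite[Corollaries 5.5 and 5.6]{NP}.

\begin{thm}\label{main}
Let $\Omega$ be a simply connected bounded Lipschitz domain with connected boundary, and let the kernels satisfy \eqref{kernel}, \eqref{P}, \eqref{P+} and \eqref{P++}.
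\begin{itemize}
\item[(a)] If $m=0$, there is $\gamma>0$ such that
\[
\|T(t)U_0\|_\cH\lesssim e^{-\gamma t}\|U_0\|_\cH,\qquad\forall U_0\in\cH,\ t\ge0.
\]
\item[(b)] If $m>0$, then
\[
\|T(t)U_0\|_\cH\lesssim(1+t)^{-1/m}\|U_0\|_{D(\cA)},\qquad\forall U_0\in D(\cA),\ t\ge0.
\]
\end{itemize}
In particular, the solution $u=(E,H)$ of \eqref{Max}--\eqref{law} satisfies $\|u(t)\|\lesssim e^{-\gamma t}\|u_0\|$ for $u_0\in X$ in case (a), and $\|u(t)\|\lesssim(1+t)^{-1/m}(\|u_0\|+\|\cM u_0\|)$ for $u_0\in D(\cM)$ in case (b).
\end{thm}

\begin{proof}
If $k\ge\omega_0+2\kappa$, then $\omega_0\le|\omega|\le2k$ on $I_k$, so $\rho_k\ge\sigma(2k)^{-m}$. The remaining $\rho_k$ are positive and finite in number. Hence there is $\gamma>0$ such that $c\rho_k\ge\gamma k^{-m}$ for all $k\in\Lambda$. For $m=0$, summing the squares of \eqref{modedecay} proves (a).

Let $m>0$ and $U_0\in D(\cA)$. Denote by $U_k$ the component of $U_0$ in $\cH_k$ and by $u_k(t)$ that of $u(t)$ in $X_k$. By the definition of $\cA$, and by \eqref{modedecay} applied to $U_k$ and to $\cA U_k$,
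\[
k\|u_k(t)\|=\|\cM u_k(t)\|\lesssim\|T(t)U_k\|_{D(\cA)}\lesssim e^{-\gamma tk^{-m}}\|U_k\|_{D(\cA)}.
\]
Since $e^{-\gamma x}\lesssim x^{-1/m}$ for $x>0$, the exponential is $\lesssim k\,t^{-1/m}$. Divide by $k$ and sum the squares, noting that $\sum_k\|U_k\|_{D(\cA)}^2=\|U_0\|_{D(\cA)}^2$. Using the boundedness of the semigroup for $t\le1$, we arrive at
\[
\|u(t)\|\lesssim(1+t)^{-1/m}\|U_0\|_{D(\cA)},\qquad\forall t\ge0.
\]
By \eqref{eta} and the inequality $1+t\le(1+s)(1+t-s)$ for $0\le s\le t$, the same bound holds for $\|\eta^t\|_W$. This proves (b). The last assertion is the case $U_0=(u_0,0)$.
\end{proof}

\section{Some examples}

\subsection{Classical media}

The three physical models discussed in \cite[Section 6]{NP} have $\nu_H=0$ and, for positive parameters $\alpha,\beta,\theta$, the following kernels and losses.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c|c}
&\nu_E(t)&R(\omega)&m\\ \hline
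\text{Debye}&\beta e^{-\alpha t}&\dfrac{\beta\omega^2}{\alpha^2+\omega^2}&0\\
\text{Lorentz}&\beta e^{-\alpha t}\sin(\theta t)&\dfrac{2\alpha\beta\theta\,\omega^2}{(\alpha^2+\theta^2-\omega^2)^2+4\alpha^2\omega^2}&2\\
\text{Drude}&\beta(1-e^{-\alpha t})&\dfrac{\beta\alpha^2}{\alpha^2+\omega^2}&2
\end{array}
\]
Under \eqref{top}, Theorem \ref{main} gives back the rates found there. The energy $\frac12\|u(t)\|^2$ decays exponentially in the first case, and is $O(t^{-1})$ for data in $D(\cM)$ in the other two.

\subsection{A medium with alternating losses}

Condition \eqref{P++} is strictly weaker than its counterpart in \cite{NP}. The even $C^1$ function $\phi(t)=(1+|t|)e^{-|t|}$ has the Fourier transform $4(1+\omega^2)^{-2}$. Set
\[
\nu_\pm(t)=\int_0^t\Big(2\phi(s)\pm\big(\phi(s-1)+\phi(s+1)\big)\Big)\,ds,
\]
and take $\nu_E=\nu_+$ and $\nu_H=\nu_-$. Then \eqref{kernel} holds with $\delta=1/2$, and
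\[
r_E(\omega)=\frac{4(1+\cos\omega)}{(1+\omega^2)^2},\qquad r_H(\omega)=\frac{4(1-\cos\omega)}{(1+\omega^2)^2}.
\]
Each loss vanishes at arbitrarily large frequencies, so the hypothesis of \cite{NP} fails for every $m$. However, $R(\omega)=8(1+\omega^2)^{-2}$, and Theorem \ref{main} applies with $m=4$.

\end{document}
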